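\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{Short proofs for prime-localized Weinstein subdomains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazarev and Sylvan proved that any finite set of primes can be inverted in the wrapped Fukaya category of a Weinstein domain of dimension at least ten by passing to a subdomain. They also proved that no other categories arise from subdomains of the cotangent bundle of a closed, simply connected, spin manifold. We give shorter proofs of both theorems. The subdomains come from applying one local move to chosen handles. The classification follows from the vanishing of one obstruction class for a constructible sheaf, with no new moduli spaces and no Koszul duality.
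\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Smooth exact Lagrangians are very constrained: in a cotangent bundle, the closed ones all have the homotopy type of the base \cite{AbNearby,Kragh}. Skeleta of Weinstein subdomains, which can be regarded as singular exact Lagrangians, are more plentiful. Lazarev and Sylvan \cite{LS} measured the difference with the wrapped Fukaya category, proving an existence theorem and a classification theorem. The purpose of this paper is to simplify the proofs of both.

A \emph{Weinstein subdomain} of $X$ is a regular sublevel set of the Morse function, possibly after a Weinstein homotopy of $X$. A homotopy of subdomains is a Weinstein homotopy during which the level stays regular. We write $\Tw\W(X;\Bbbk)$ for twisted complexes over the wrapped Fukaya category. The ring $\Bbbk$ is $\Z$ or a field, and subdomains inherit grading and orientation data from $X$. Let $\mathbb P$ consist of the primes together with $0$. For a finite set $P\subset\mathbb P$ and a pretriangulated $A_\infty$-category $\mathcal C$, put
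\[
\mathcal C[1/P]=\mathcal C/\{\cone(p\cdot\id_L)\mid p\in P,\ L\in\mathcal C\}.
\]
This is $\mathcal C$ when $P$ is empty, and it is zero when $0\in P$.

\begin{theorem}[Lazarev--Sylvan]\label{thm:existence}
Let $X^{2n}$ be a Weinstein domain with $n\ge5$. There are Weinstein subdomains $X_P\subset X$, indexed by the finite sets $P\subset\mathbb P$, for which the Viterbo functor induces an equivalence
\[
\Tw\W(X;\Bbbk)[1/P]\simeq\Tw\W(X_P;\Bbbk).
\]
Thus $\Tw\W(X_P;\mathbb F_p)$ vanishes if $P$ contains $p$ or $0$, and is equivalent to $\Tw\W(X;\mathbb F_p)$ if not. These subdomains have the following properties.
\begin{enumerate}
\item The cobordism $X\setminus X_P$ is smoothly trivial, so $X_P$ and $X$ are almost symplectomorphic.
\item There are Weinstein embeddings $\varphi_{P,Q}\colon X_P\hookrightarrow X_Q$ whenever $Q\subset P$ or $0\in P$. For $R\subset Q\subset P$, the composite $\varphi_{Q,R}\circ\varphi_{P,Q}$ is Weinstein homotopic to $\varphi_{P,R}$.
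\item $X_\varnothing=X$. If $0\in P$, then $X_P$ is the flexibilization of $X$, and the embedding $X_P\subset X$ is unique up to Weinstein homotopy.
\end{enumerate}
\end{theorem}

As in \cite{LS}, the family is built from a chosen handle presentation of $X$, and uniqueness in (3) means that all its members with $0\in P$ are homotopic subdomains.

The second theorem is a converse for cotangent bundles, which we grade using the cotangent fibers.

\begin{theorem}[Lazarev--Sylvan]\label{thm:classification}
Let $M^n$ be closed, simply connected and spin, and let $i\colon X\hookrightarrow T^*M$ be a Weinstein subdomain. There is a finite set $P\subset\mathbb P$, unique unless it contains $0$, for which the Viterbo functor induces an equivalence
\[
\Tw\W(T^*M;\Z)[1/P]\simeq\Tw\W(X;\Z).
\]
If $i^*\colon H^n(T^*M;\Z)\to H^n(X;\Z)$ is not an isomorphism, then $\W(X;\Z)\simeq0$.
\end{theorem}

The construction of \cite{LS} has since been developed in two directions. Lazarev, Sylvan and Tanaka \cite{LST} gave a functorial version that raises the dimension. Datta, Lazarev, Mohanakumar and Wu \cite{DLMW} found front diagrams for the original one.

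\subsection{Outline of proofs}

To prove Theorem \ref{thm:existence}, we create next to each co-core $C$ a handle with co-core $\cone(p\cdot\id_C)$. We then \emph{loosen} that handle. This is a local move that makes its attaching sphere loose at the price of a smoothly cancelling pair of handles. Deleting these pairs gives $X_P$. For $p=0$ we simply loosen the original handles.

The geometric ideas here are not new. The Lagrangian disks are due to Abouzaid and Seidel \cite{AS}. Placing them next to the co-cores, in separate regions for separate primes, and exchanging their handles for flexible ones is the strategy of \cite{LS}. The loosening move is Lazarev's double handle slide \cite{Laz}, which \cite{LS} imports and which we prove here. The saving comes from making the move inside a Darboux ball of $X$ itself. We do not need the $P$-handles of \cite{LS}, their identification with stopped standard balls, the formal classes of their stops, or a geometric description of the co-cores of $X\setminus X_P$.

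We use four general facts about wrapped Fukaya categories.
\begin{enumerate}
\item[(F1)] The co-cores of the index $n$ handles generate $\Tw\W(X)$ \cite{CDGG}, \cite[Theorem 1.13]{GPS2}.
\item[(F2)] For a Weinstein subdomain $V\subset X$, the Viterbo functor $\Tw\W(X)\to\Tw\W(V)$ is invariant under homotopy of subdomains. It sends the co-cores of the handles of $V$ to themselves, and it is the quotient by the remaining co-cores \cite[\S11, Proposition 11.2]{GPS2}.
\item[(F3)] If an attaching sphere is loose in the complement of the others, its co-core is a zero object. This is the surgery formula \cite{BEE,EL} combined with the vanishing of the Chekanov--Eliashberg algebra of a loose Legendrian \cite{Mur}.
\item[(F4)] Let $L_t$, $0\le t<1$, be a positive isotopy whose boundary avoids a stop and converges to it. Then $HW^*(L_0,K)=\varinjlim HF^*(L_t,K)$ in the stopped category. The maps of this system are isomorphisms as long as $\partial L_t$ does not meet $\partial K$ \cite[\S3]{GPS1}, \cite[\S2]{GPS2}.
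\end{enumerate}

Write $\langle\mathcal A\rangle$ for the subcategory split-generated by a set of objects $\mathcal A$. It is the kernel of the quotient by $\mathcal A$, and it determines that quotient. The functor $L\mapsto\cone(p\cdot\id_L)$ is exact, so for any generators $C_i$ of $\mathcal C$ we have
\begin{equation}\label{eq:generators}
\mathcal C[1/P]\simeq\mathcal C/\{\cone(p\cdot\id_{C_i})\mid p\in P,\ \text{all }i\}.
\end{equation}

Theorem \ref{thm:classification} rests on the following statement, also due to Lazarev and Sylvan.

\begin{theorem}\label{thm:disks}
Let $M$ be closed, simply connected and spin, and let $F$ be a cotangent fiber. Every Lagrangian disk $D\subset T^*M$ with Legendrian boundary is isomorphic in $\Tw\W(T^*M;\Z)$ to $K\otimes F$, for some finite complex $K$ of finitely generated free abelian groups.
\end{theorem}

Their proof compares three module structures on a Floer complex, using moduli spaces of strips with gradient trees attached, and then applies Koszul duality. In Section \ref{sec:disks} we instead regard $D$ as a sheaf with endomorphisms $\Z$ and tensor it with a local system. For this we use the comparison theorem of Ganatra, Pardon and Shende \cite{GPS3} where \cite{LS} uses Abouzaid's description of $\W(T^*M)$ \cite{AbFiber,AbLoops}. The deduction of Theorem \ref{thm:classification} follows \cite{LS}.

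\begin{proof}[Proof of Theorem \ref{thm:classification}]
Let $D_j\cong K_j\otimes F$ be the co-cores of $T^*M\setminus X$, and put $K=\bigoplus K_j$. If $H^*(K)$ is infinite, let $P=\{0\}$. Otherwise let $P$ be the set of primes dividing its order.

The complex $K$ is quasi-isomorphic to a sum of shifts of the groups $\Z$ and $\Z/p^r$. The group $\Z/p^r$ is an iterated extension of copies of $\Z/p$, and $\Z/p$ is a summand of the cone of $p$ on $\Z/p^r$. Hence $\langle K\rangle=\langle\cone(p\cdot\id_\Z):p\in P\rangle$. Since $F$ generates, (F2) and \eqref{eq:generators} give the asserted equivalence.

Note that $HW^*(M,F)\cong\Z$. Suppose $0\notin P$, and let $\ell\notin P$ be prime. Then $HW^*(M,-)\otimes\Z[1/P]$ vanishes on the kernel of the localization but not on $\cone(\ell\cdot\id_F)$. So $P$ is exactly the set of primes acting invertibly on the quotient, which proves uniqueness.

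Finally, $T^*M\setminus X$ has no handles of index above $n$. Therefore $i^*$ is onto, with kernel spanned by the classes dual to the $D_j$. If the kernel is nonzero, then $\chi(K_j)=\pm M\cdot D_j\neq0$ for some $j$. In that case $H^*(K)$ is infinite and $P=\{0\}$.
\end{proof}

\section{Constructing subdomains}

We present $X$ by a subcritical domain and a link of Legendrian attaching spheres in its boundary. The co-core belonging to a component $\Gamma$ is denoted $C_\Gamma$. A \emph{ball on $\Gamma$} is a small open Darboux ball that meets $\Gamma$ in a standard disk and misses the other components. A Weinstein homotopy is \emph{supported} in such a ball if all new handles are attached, and all isotopies take place, in the ball or in the region that surgery makes of it. Homotopies with disjoint supports can be performed independently, and one does not affect the co-cores created by another.

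\subsection{Creating a torsion co-core}

\begin{proposition}\label{prop:torsion}
Let $n\ge5$, let $p$ be prime, and let $N$ be a ball on a component $\Lambda$. There is a Weinstein homotopy supported in $N$ that preserves $C_\Lambda$ and creates some subcritical handles and one $n$-handle. The attaching sphere $\Gamma$ of that handle satisfies:
\begin{enumerate}
\item[(a)] $C_\Gamma\cong\cone(p\cdot\id_{C_\Lambda})$ up to shift;
\item[(b)] $\Gamma$ meets the belt sphere of a new $(n-1)$-handle transversely in one point.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B\subset T^*\R^n$ be a large round ball with the radial Liouville field. Put $\Lambda_\varnothing=\partial B\cap\R^n$ and $F=B\cap T_0^*\R^n$. The stopped domain $(B,\Lambda_\varnothing)$ is the sector $T^*D^n$. Its category is generated by $F$, whose endomorphisms are $\Bbbk$ \cite{GPS2}. So an object $L$ is determined up to isomorphism by $HW^*(F,L)$.

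We first recall the disk of \cite[\S3b]{AS}. The image of the closed unit disk under
\[
\mathbb C\to\mathbb C^2,\qquad w\mapsto\bigl((1-|w|^2)w,\ w^p\bigr)
\]
is a Moore space $S^1\cup_pD^2$ in $\R^4\subset S^{n-1}$. Let $U\subset S^{n-1}$ be a smooth regular neighborhood of it, and write $U=\{g\le0\}$ with $0$ a regular value of $g$. Choose $f\colon\R^n\to\R$ equal to $|q|^2g(q/|q|)$ for $|q|\ge1$. The graph $D\subset B$ of $df$ is a Lagrangian disk whose Legendrian boundary misses $\Lambda_\varnothing$.

The Reeb flow rotates $F$ into the stop through the graphs of $d(\epsilon|q|^2)$, with $\epsilon\to0$. By (F4) and Floer's comparison with Morse theory \cite{Floer}, $HW^*(F,D)$ is the Morse cohomology of $f-\epsilon|q|^2$ for small $|\epsilon|$. Hence
\[
HW^*(F,D)\cong H^*(D^n,U;\Bbbk)\cong\widetilde H^{*-1}(U;\Bbbk).
\]
It follows that $D\cong\cone(p\cdot\id_F)$ up to shift. (The opposite sign convention replaces $U$ by its complement, which gives the same conclusion by Alexander duality.)

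Next we make $D$ a co-core of $B$. Take a Morse function on $\R^n$ with a minimum and a cancelling pair of indices $n-1$ and $n$. It induces a Weinstein structure on $B$, homotopic to the standard one, that satisfies (b) and has a cotangent fiber as its co-core. Ignoring the stop, $D$ is isotopic to a fiber through Lagrangians with Legendrian boundary: scale $f$ to zero and then rotate. Extend this to a Hamiltonian isotopy that is cylindrical near $\partial B$, and use it to transport the Weinstein structure. The co-core is now $D$.

It remains to insert $B$ into $X$. Create a cancelling pair of critical points of indices $0$ and $1$ on the core of the handle of $\Lambda$. In the presentation, this adds a $0$-handle $B$ and a $1$-handle from a point of $\Lambda\cap N$ to a generic point of $\Lambda_\varnothing$, and it replaces $\Lambda$ by $\Lambda\#\Lambda_\varnothing$. It exhibits $(B,\Lambda_\varnothing)$ as the subsector of $X$ over a small disk in the core. The inclusion functor \cite{GPS1} therefore sends $F$ to $C_\Lambda$, and $D$ to a shift of $\cone(p\cdot\id_{C_\Lambda})$.

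Now deform the structure inside $B$ as above. The rest of $X$ is attached to $B$ in a thin neighborhood of $\Lambda_\varnothing$, which misses $\partial D$. So the handle with co-core $D$ can be attached together with the other $n$-handles.
\end{proof}

\subsection{Loosening a handle}

We need three standard facts about Legendrians in contact manifolds of dimension $2n-1\ge5$.
\begin{enumerate}
\item[(L1)] Let $\Gamma$ be connected, properly embedded and loose. Suppose a compactly supported smooth isotopy moves it into an open set $\Omega$. Then a compactly supported contact isotopy moves it to a Legendrian that lies in $\Omega$ and is loose there. This is Murphy's h-principle \cite{Mur}; see \cite[Proposition 2.1]{EM} and \cite[Chapter 7]{CE}.
\item[(L2)] A connected Legendrian is loose if it meets the belt sphere of an $(n-1)$-handle transversely in one point. It is also loose if a vertical $2$-disk cuts its front transversely in a zigzag \cite[\S2.2]{CM}.
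\item[(L3)] Suppose a sheet of the front of $\Gamma$ lies just above, and parallel to, a sheet of an attaching sphere $\Sigma$. Sliding it over the handle of $\Sigma$ has the following effect. Add a copy of $\Sigma$ pushed slightly down by the Reeb flow, delete a small disk from this copy and from the sheet, and join the two boundaries by a sphere of cusps \cite[\S2.5]{CM}, \cite[\S2.2]{DLMW}.
\end{enumerate}

\begin{lemma}[Loosening, after \cite{Laz}]\label{lem:loosen}
Let $n\ge4$ and let $O$ be a ball on a component $\Gamma$. After a Weinstein homotopy supported in $O$, we have $X=X'\cup W$ with the following properties.
\begin{enumerate}
\item[(a)] The presentation of $X'$ is that of $X$ with $\Gamma$ replaced by a sphere $\Gamma'$ that equals $\Gamma$ outside $O$ and is loose in $O$.
\item[(b)] The cobordism $W$ consists of an $(n-1)$-handle attached in $O\setminus\Gamma'$, which turns $O$ into a region $O'$, and an $n$-handle attached along a sphere $\Sigma\subset O'\setminus\Gamma'$. These cancel smoothly within $O'\setminus\Gamma'$. The sphere $\Sigma$ has a loose chart in $O'$, which may meet $\Gamma'$.
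\item[(c)] $\langle C_\Sigma\rangle=\langle C_\Gamma\rangle$ in $\Tw\W(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Create a cancelling pair of handles of indices $n-1$ and $n$ in $O\setminus\Gamma$. The attaching sphere $\Sigma\subset O'$ of the second meets the belt sphere $\beta$ of the first in one point. So $\Sigma$ is loose in $O'$ by (L2).

Avoiding $\Sigma$ and $\beta$, push a small disk of $\Gamma$ until it lies parallel to $\Sigma$ and just above it in a Darboux chart. The gap can be made arbitrarily small, so after rescaling the chart is as large as we like.

We slide $\Gamma$ over $\Sigma$ twice, as in Figure \ref{fig:slides}. The first slide is made at a point of this disk. Elsewhere on the disk, make a downward first Reidemeister move in a vertical plane, cut off in the remaining variables. Then slide the bottom sheet of the resulting fold, using a copy of $\Sigma$ closer than the first. Call the result $\Gamma_1$.

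\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\fill[gray!20] (3.15,-0.7) rectangle (5.6,1.45);
\draw[dashed] (-6,0)--(7,0) node[right]{$\Sigma$};
\draw[thick] (-6,2)--(-5.2,2) to[out=0,in=180] (-3.4,0.5)
  to[out=180,in=0] (-5.2,-1)--(-6,-1);
\draw[thick] (7,-1)--(-0.8,-1) to[out=180,in=0] (-2.6,0.5)
  to[out=0,in=180] (-0.8,2)--(1,2) to[out=0,in=180] (5,0.9)
  to[out=180,in=0] (3.3,0.2) to[out=0,in=180] (4.4,-0.4)--(7,-0.4);
\draw[thick] (7,2) node[right]{$\Gamma_1$}--(5,2) to[out=180,in=0] (1,0.9)
  to[out=0,in=180] (2.7,0.2) to[out=180,in=0] (1.6,-0.4)--(-6,-0.4);
\end{tikzpicture}
\caption{A vertical slice of the front after the two slides. The zigzag is shaded.}
\label{fig:slides}
\end{figure}

In the vertical plane, a cusp of the fold and the adjacent cusp of the second slide form a zigzag that meets no other sheet of $\Gamma_1$. By (L2), $\Gamma_1$ is loose in $O'$.

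The bottom sheet of the fold is oriented oppositely to the original sheet. Hence the two copies of $\Sigma$ in $\Gamma_1$ have opposite orientations, and $\Gamma_1$ meets $\beta$ in two points of opposite sign. The region $O'$ is simply connected, so the Whitney trick moves $\Gamma_1$ smoothly off $\beta$. By (L1), a compactly supported contact isotopy of $O'$ moves $\Gamma_1$ to a sphere $\Gamma'$ that misses $\beta$ and is loose in $O'\setminus\beta$. We carry $\Sigma$ along by the same isotopy.

The Liouville flow identifies $O'\setminus\beta$ with an open subset of $O$. So the handle of $\Gamma'$ can be attached before the two new handles, which proves (a). The sphere $\Sigma$ is still loose in $O'$, and still has $\Sigma\cdot\beta=\pm1$. Since $\Gamma'$ has codimension $n$, the region $O'\setminus\Gamma'$ is simply connected. The Whitney trick there proves (b).

For (c), let $V$ be the original domain with the handle of $\Gamma$ deleted. The homotopy leaves $V$ alone. Using (F2) to compute the kernel of restriction to $V$, before and after the homotopy, gives
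\[
\langle C_\Gamma\rangle=\langle C_{\Gamma'},C_\Sigma\rangle.
\]
By (a) and (F3), $C_{\Gamma'}$ restricts to zero on $X'$. Applying (F2) to $X'\subset X$ then gives $C_{\Gamma'}\in\langle C_\Sigma\rangle$.
\end{proof}

For the case $0\in P$ we also need the following observation from \cite{Laz}. A link is \emph{loose} if its components have disjoint loose charts, each missing the other components.

\begin{lemma}\label{lem:link}
An ordered Legendrian link is loose if each component is loose in the complement of its predecessors.
\end{lemma}

\begin{proof}
Suppose suitable charts have been found for the first $j$ components. A loose chart is smoothly a standard ball--disk pair, so the next component can be pushed smoothly off these charts without crossing its predecessors. By (L1), a contact isotopy supported away from the predecessors does the same, and it provides a new loose chart disjoint from the old ones. Pull all $j+1$ charts back by this isotopy.
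\end{proof}

\subsection{Assembling the subdomains}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Fix a presentation of $X$ with attaching spheres $\Lambda_i$ and co-cores $C_i$. Choose pairwise disjoint balls $N_{i,p}$ on $\Lambda_i$, one for each $p\in\mathbb P$. For each $p$ fix a homotopy $\mathcal H_p$, supported in $\bigcup_iN_{i,p}$, as follows.
\begin{itemize}
\item If $p=0$, put $\Gamma_{i,0}=\Lambda_i$ and loosen it in $N_{i,0}$.
\item If $p$ is prime, apply Proposition \ref{prop:torsion} in $N_{i,p}$ to create $\Gamma_{i,p}$. Loosen $\Gamma_{i,p}$ in a ball missing the belt sphere $\beta_{i,p}$ of Proposition \ref{prop:torsion}(b).
\end{itemize}
Lemma \ref{lem:loosen} produces spheres $\Gamma'_{i,p}$ and $\Sigma_{i,p}$, and a collection $W_p$ of smoothly cancelling pairs over which no other handle runs. Moreover,
\begin{equation}\label{eq:kernel}
\langle C_{\Sigma_{i,p}}\rangle=\langle C_{\Gamma_{i,p}}\rangle=\langle\cone(p\cdot\id_{C_i})\rangle.
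\end{equation}
For $p=0$ the second equality holds because the cone is $C_i\oplus C_i[1]$.

For finite sets $P\subset S\subset\mathbb P$, let $X^S_P$ be obtained from $X$ by performing $\mathcal H_p$ for $p\in S$ and deleting $W_p$ for $p\in P$. Define
\[
X_P=X_P^P.
\]
The supports are disjoint, so undoing the $\mathcal H_p$ with $p\in S\setminus P$ is a Weinstein homotopy $X_P^S\simeq X_P$. In particular, $X_P$ is a subdomain of $X^P_\varnothing\simeq X_\varnothing=X$, with complement $\bigcup_{p\in P}W_p$. This proves (1). The assertion about the Viterbo functor follows from (F1), (F2), \eqref{eq:generators} and \eqref{eq:kernel}.

For $Q\subset P$, let $\varphi_{P,Q}$ be the inclusion $X^P_P\subset X^P_Q\simeq X_Q$. Suppose $R\subset Q\subset P$. The $\mathcal H_p$ with $p\in P\setminus Q$ deform the inclusion $X^Q_Q\subset X^Q_R$ into $X^P_Q\subset X^P_R$. So $\varphi_{Q,R}\circ\varphi_{P,Q}$ is homotopic to the chain $X^P_P\subset X^P_Q\subset X^P_R$, which is $\varphi_{P,R}$.

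The domain $X_{\{0\}}$ is flexible by Lemma \ref{lem:loosen}(a), so by (1) it is the flexibilization of $X$. Now let $P$ be any finite set containing $0$. Order the attaching link of $X^P_{\{0\}}$ in three groups, where $p$ runs over $P\setminus\{0\}$:
\[
\text{first the }\Sigma_{i,p},\qquad\text{then the }\Gamma'_{i,p},\qquad\text{then the }\Gamma'_{i,0}.
\]
The $\Sigma_{i,p}$ lie in disjoint regions and are loose there. Each $\Gamma'_{i,p}$ meets $\beta_{i,p}$ once, and its predecessors miss $\beta_{i,p}$, so it is loose in their complement by (L2). Each $\Gamma'_{i,0}$ is loose in $N_{i,0}$, which meets no other component. By Lemma \ref{lem:link} the whole link is loose.

In particular, the $\Sigma_{i,p}$ remain a loose link after the other handles are attached. So the smoothly trivial cobordism $X^P_{\{0\}}\setminus X^P_P$ is flexible. By the Weinstein h-cobordism theorem \cite[Chapter 14]{CE}, a flexible Weinstein structure on a product of dimension at least six is homotopic to one without critical points. Therefore $X_P\subset X$ is homotopic to $X_{\{0\}}\subset X$, which proves (3).

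Finally, for $0\in P$ and $Q\not\subset P$, take $\varphi_{P,Q}$ to be $X_P\simeq X_{P\cup Q}\subset X_Q$. This completes (2).
\end{proof}

\section{Classifying Lagrangian disks}\label{sec:disks}

In this section $M$ is closed and simply connected, and coefficients are in $\Z$. A sheaf means a complex of sheaves, and all functors are derived.

\subsection{Tensoring with local systems}

Let $\Loc(M)$ be the category of locally constant sheaves. Taking the stalk at a base point identifies it with modules over $A=C_{-*}(\Omega M)$. The algebra $A$ lies in nonpositive degrees, and $H^0(A)=\Z$ because $M$ is simply connected. Let $\cP\in\Loc(M)$ be the free module of rank one, which corepresents the stalk. The augmentation of $A$ gives a map $\varepsilon\colon\cP\to\Z_M$ to the constant sheaf.

The next lemma takes the place of the comparison of module structures in \cite{LS}. Arguments of this kind, which filter a local system by degree, are familiar from work on closed exact Lagrangians \cite{FSS,Nad,AbNearby,Gui}.

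\begin{lemma}\label{lem:section}
Let $\cF$ be a sheaf with perfect stalks that is constant on the open simplices of a triangulation of $M$. If $\Hom(\cF,\cF)\simeq\Z$, then $1\otimes\varepsilon\colon\cF\otimes\cP\to\cF$ has a section.
\end{lemma}

\begin{proof}
Consider the exact functor $T(E)=\Hom(\cF,\cF\otimes E)$ on $\Loc(M)$. Among sheaves constant on the open simplices, the stalk along a simplex is corepresented by the constant sheaf on its open star, extended by zero. Since $\cF$ has perfect stalks, it is a finite iterated cone of shifts of these sheaves. This has two consequences.
\begin{itemize}
\item $T$ commutes with direct sums. As $T(\Z_M)\simeq\Z$, we get $T(H_M)\simeq H$ for every abelian group $H$.
\item For some $c>0$, if $E$ has cohomology in degrees $\le-c$, then $T(E)$ has cohomology in degrees $\le0$.
\end{itemize}
Let $\mathcal I$ be the fiber of $\varepsilon$. Its cohomology sheaves lie in degrees $\le-1$, and they are constant because $M$ is simply connected. The first point gives $H^1T(\tau_{>-c}\mathcal I)=0$, and the second gives $H^1T(\tau_{\le-c}\mathcal I)=0$. Thus $H^1T(\mathcal I)=0$. So $\id_\cF\in H^0T(\Z_M)$ lifts to $H^0T(\cP)$.
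\end{proof}

\subsection{Disks in cotangent bundles}

Give $M$ a real analytic structure. For a closed analytic Legendrian $\Lambda\subset S^*M$, let $\Sh_\Lambda(M)$ be the category of sheaves whose microsupport at infinity lies in $\Lambda$. Thus $\Sh_\varnothing(M)=\Loc(M)$. All sheaves in $\Sh_\Lambda(M)$ are constant on the open simplices of one triangulation, and the stalk functors on $\Sh_\Lambda(M)$ are corepresented by compact objects \cite[\S4]{GPS3}.

By \cite[Theorem 1.1 and Proposition 1.3]{GPS3}, there is an equivalence
\begin{equation}\label{eq:GPS}
\operatorname{Perf}\W(T^*M,\Lambda)^{\mathrm{op}}\simeq\Sh_\Lambda(M)^c,
\end{equation}
where $\operatorname{Perf}$ is the idempotent completion of $\Tw$ and the right side consists of the compact objects. Under this equivalence, forgetting the stop is the left adjoint of the inclusion $\Loc(M)\subset\Sh_\Lambda(M)$. For $\Lambda=\varnothing$, the fiber $F$ corresponds to $\cP$. The orientation data in \eqref{eq:GPS} are twisted by $w_2(M)$, so they are the usual ones when $M$ is spin.

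\begin{proof}[Proof of Theorem \ref{thm:disks}]
The Legendrian $\partial D$ is isotopic to an analytic Legendrian $\Lambda$ \cite[Chapter 6]{CE}. Isotope $D$ so that $\partial D$ is a small negative Reeb push-off of $\Lambda$. Then $D$ wraps directly into the stop $\Lambda$. By (F4), in $\W(T^*M,\Lambda)$ we have $HW^*(D,D)\cong H^*(D)=\Z$, and $HW^*(D,L)$ is finitely generated for every $L$.

Let $\cF$ correspond to $D$ under \eqref{eq:GPS}. Then $\Hom(\cF,\cF)\simeq\Z$. Also $\Hom(\mathcal G,\cF)$ is perfect for every compact $\mathcal G$, so $\cF$ has perfect stalks. Lemma \ref{lem:section} provides a section $s\colon\cF\to\cF\otimes\cP$.

Let $\eta\colon\cF\to G$ be the universal map to a locally constant sheaf. Thus $G$ is the perfect $A$-module corresponding to $D$ in the unstopped category. Let $u\colon G\to J_M$ be the universal map to a constant sheaf, where $J=\Z\otimes_AG$ is a perfect complex over $\Z$. The composite
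\[
\cF\xrightarrow{\ s\ }\cF\otimes\cP\xrightarrow{\ u\eta\otimes1\ }J\otimes\cP
\]
has locally constant target, so it equals $\gamma\eta$ for a map $\gamma\colon G\to J\otimes\cP$. Because $s$ is a section, $(1\otimes\varepsilon)\gamma\eta=u\eta$, and hence $(1\otimes\varepsilon)\gamma=u$. By adjunction, this says that $\Z\otimes_A\gamma$ is the identity of $J$.

The cone $E$ of $\gamma$ is a perfect $A$-module, so it is bounded above, and $\Z\otimes_AE\simeq0$. If $E$ had a top nonzero cohomology group, in degree $m$, then
\[
H^m(\Z\otimes_AE)=\Z\otimes_{H^0(A)}H^m(E)=H^m(E)\neq0.
\]
So $E\simeq0$ and $G\cong J\otimes\cP$. By \eqref{eq:GPS}, $D\cong K\otimes F$, where $K$ is the dual of $J$.
\end{proof}

\end{document}
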